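\documentclass[11pt]{llncs}

\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newcommand{\TBR}{{\rm TBR}}
\newtheorem{observation}{Observation}

\title{A kernel with $4k-2$ taxa for computing the tree bisection and reconnection distance between two phylogenetic trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Kelk and Linz proved that the subtree and chain reductions shrink two unrooted binary phylogenetic trees at TBR (Tree Bisection and Reconnection) distance $k$ to at most $15k-9$ taxa. Eight further reduction rules have since lowered this bound to $9k-8$. Here we give a kernel with at most $4k-2$ taxa. It is obtained from a single reduction rule, which applies to a set of taxa of any size on which the two trees agree, provided that few edges connect this set to the rest of the trees. The rule operates on pairs of forests, and we show that the reduced forests can be turned back into trees without violating the bound or increasing the parameter. For every $k\geq 2$ we describe an irreducible pair of trees at distance $k$ with exactly $4k-2$ taxa, so the analysis is tight.
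\end{abstract}

\section{Introduction}

A \emph{phylogenetic tree} describes the evolutionary relationships among a set $X$ of \emph{taxa}. Different data or inference methods often produce different trees on the same taxa. A standard way to quantify the disagreement is to count the rearrangement moves needed to pass from one tree to the other. A \emph{Tree Bisection and Reconnection} (TBR) move cuts a tree in two and joins the parts again by a new edge. The resulting distance $d_\TBR$ is NP-hard to compute \cite{AS,HJWZ}. This has motivated a line of work on \emph{kernelization} (see \cite{Cygan} for background), whose aim is to shrink the trees in polynomial time until their size is bounded in terms of $k=d_\TBR$.

Allen and Steel \cite{AS} obtained a kernel with $28k$ taxa by collapsing common pendant subtrees and common chains. Kelk and Linz \cite{KL19} showed that the tight bound for these two rules is $15k-9$, and later reached $11k-9$ with five additional rules \cite{KL20}. With three more rules, Kelk, Linz, and Meuwese \cite{KLM24} reached $9k-8$. To our knowledge this is the best bound to date; see \cite{KMI} for a recent account. For the special case of two caterpillars, a bound of $7k$ is known \cite{KM}.

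Here we lower the bound to $4k-2$ for all pairs of unrooted binary trees. More precisely, in polynomial time we either compute $d_\TBR(T,T')$, or construct trees $U$ and $U'$ and an integer $\delta\geq 0$ such that $d_\TBR(T,T')=d_\TBR(U,U')+\delta$ and $U$ and $U'$ have at most $4d_\TBR(U,U')-2$ taxa (Theorem~\ref{t:kernel}). This bound is attained by irreducible trees for every $k\geq 2$.

Instead of extending the list of local configurations, we use one rule that handles configurations of unbounded size. We work with agreement forests, and call an edge that leaves the subtree spanned by a block a \emph{port} of that block. On average a block has fewer than four ports in the two trees together. Hence, if there are at least $4k$ taxa, some block has roughly three or more taxa for every two ports. We show that, in a minimal set of this kind, the ports are so spread out that all of them can be cut except those in two small patterns, and that the set can be replaced with copies of these patterns. One configuration on three taxa escapes this argument. We compensate for it by giving a lower weight to the edge that leads to it.

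Several ingredients have precedents. Counting the edges that leave a block goes back to \cite{AS} and is also the basis of \cite{KMI}. Cutting edges and continuing with forests is standard in branching algorithms \cite{CFS,WZ}. The idea of returning to trees by hiding a new edge inside an enlarged common substructure comes from Reduction~8 of \cite{KLM24}. Finally, we search for reducible sets with a variant of the agreement subtree algorithm of Steel and Warnow \cite{SW}. A weighted version of that algorithm was used by Frohn, Kelk, and Vychytilova \cite{FKV} to find violated dual constraints of the linear program of Olver et al.~\cite{Olver}.

Section~\ref{sec:rule} introduces the reduction and proves that it is safe, Section~\ref{sec:kernel} derives the kernel, and Section~\ref{sec:tight} contains the tight examples. We close with a discussion of the bound $3k$, which is the natural next target and which we do not reach.

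\section{Preliminaries}\label{sec:prelim}

\noindent{\bf Phylogenetic trees and forests.} An \emph{unrooted binary phylogenetic tree} on a non-empty finite set $X$ is a tree whose vertices of degree at most one are bijectively labeled with $X$ and whose other vertices have degree three. A \emph{forest} on $X$ is a graph $F$ whose components are such trees, with label sets that partition $X$. We allow the empty forest, and write $c(F)$ for the number of components of $F$. Two taxa with a common neighbor (their \emph{parent}) form a \emph{cherry}. If a non-empty set $B\subseteq X$ lies in one component of $F$, then its \emph{embedding} $F[B]$ is the minimal subtree that connects $B$, and $F|B$ is obtained from $F[B]$ by suppressing all degree-2 vertices. We write $F-F[B]$ for the graph obtained by deleting the vertices of $F[B]$. To \emph{clean} a graph is to repeatedly delete unlabeled vertices of degree at most one and suppress unlabeled vertices of degree two.

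\medskip
\noindent{\bf Agreement forests.} Let $\Phi=(F,F')$ be a pair of forests on $X$. A non-empty set $B\subseteq X$ is an \emph{agreement set} if it lies in one component of each forest and $F|B=F'|B$. We denote this common tree by $\tau_B$. Two agreement sets have \emph{disjoint embeddings} if their embeddings are vertex-disjoint in both $F$ and $F'$. An \emph{agreement forest} for $\Phi$ is a partition of $X$ into agreement sets, called \emph{blocks}, with pairwise disjoint embeddings. A set \emph{uses} an edge if its embedding contains that edge. The minimum number of blocks is denoted by $m(\Phi)$, and an agreement forest with that many blocks is called \emph{maximum}.

Agreement forests are not affected by cleaning, so we postpone cleaning whenever this is convenient. We freely use two elementary facts. First, deleting taxa from the forests and from the blocks leaves an agreement forest. Second, after deleting an edge of $F$ or $F'$, we regain an agreement forest by splitting the block that used this edge, if there is one, into two.

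\medskip
\noindent{\bf Tree bisection and reconnection.} A TBR move deletes an edge of a tree, cleans the two parts, and joins them by a new edge. Each end of the new edge subdivides an edge of its part, unless that part is a single vertex. The minimum number of moves that transform $T$ into $T'$ is denoted by $d_\TBR(T,T')$. The following is the only earlier result that our proofs rely on.

\begin{theorem}[{\cite[Theorem 2.13]{AS}}]\label{t:AS}
Let $T$ and $T'$ be two unrooted binary phylogenetic trees on $X$. Then $d_\TBR(T,T')=m(T,T')-1$.
\end{theorem}

\noindent{\bf Ports.} Let $B$ be an agreement set. A \emph{red port} of $B$ is an edge of $F$ with exactly one endpoint in $F[B]$, and a \emph{blue port} is an edge of $F'$ with exactly one endpoint in $F'[B]$. This endpoint is the \emph{foot} of the port. The vertices and taxa that become separated from $B$ when the port is deleted are \emph{behind} the port. If $|B|\geq 2$, then each edge of $\tau_B$ corresponds to a path in $F$ and to a path in $F'$. Each foot is an interior vertex of exactly one of these paths, and we say that the port \emph{lies on} the corresponding edge of $\tau_B$.

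\medskip
\noindent{\bf Switches.} A \emph{switch} is an agreement set $S=\{a,b,x\}$ with exactly three ports, arranged as follows. One port, the \emph{handle}, lies on the edge of $\tau_S$ incident with $a$. The other two, the \emph{side ports}, have the color opposite to that of the handle and lie on the edge incident with $x$. See Figure~\ref{fig:switch}. When necessary we write $a_S,b_S,x_S$. A switch is \emph{closed} in an agreement forest if it is a block. It is \emph{open} if $\{x\}$ is a block and some block contains $a$ and $b$ and uses all three ports.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.85]
\node at (-1.6,0) {$F$};
\draw (0,0)--(-0.8,0.4)--(-0.8,-0.4)--cycle;
\draw[dashed] (0,0)--(1.4,0);
\draw (1.4,0)--(2.4,0)--(3.4,0) node[right]{$x$};
\draw (1.4,0)--(1.4,-0.9) node[below]{$a$};
\draw (2.4,0)--(2.4,-0.9) node[below]{$b$};
\foreach \p in {(1.4,0),(2.4,0),(3.4,0),(1.4,-0.9),(2.4,-0.9)} \fill \p circle (2pt);
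\node at (5.6,0) {$F'$};
\draw (7.2,0)--(6.4,0.4)--(6.4,-0.4)--cycle;
\draw (11.2,0)--(12,0.4)--(12,-0.4)--cycle;
\draw[dashed] (7.2,0)--(8.5,0) (9.9,0)--(11.2,0);
\draw (8.5,0) node[above]{$v_1$}--(9.9,0) node[above]{$v_2$};
\draw (8.5,0)--(8.5,-0.6)--(8.1,-1.1) node[below]{$a$};
\draw (8.5,-0.6)--(8.9,-1.1) node[below]{$b$};
\draw (9.9,0)--(9.9,-0.9) node[below]{$x$};
\foreach \p in {(8.5,0),(9.9,0),(8.5,-0.6),(8.1,-1.1),(8.9,-1.1),(9.9,-0.9)} \fill \p circle (2pt);
\end{tikzpicture}
\caption{A switch with a red handle. Ports are dashed and triangles are non-empty subtrees. The vertices $v_1$ and $v_2$ are the feet of the side ports.}
\label{fig:switch}
\end{figure}

\begin{observation}\label{o:switch}
Let $S$ be a switch and let $D$ be an agreement set with $D\cap S=\emptyset$. If the embeddings of $D$ and $S$ are not disjoint, then $D$ uses both side ports of $S$. In that case the two edges that lead from their feet towards $\{a_S,b_S\}$ and $x_S$ are ports of $D$, and they lie on the same edge of $\tau_D$.
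\end{observation}

\noindent{\bf Dense sets.} A port is \emph{light} if the taxa behind it form a switch, in which case the port is the handle of that switch. All other ports are \emph{full}. A light port has \emph{weight} 2 and a full port has weight 3. Let $w(B)$ be the total weight of the ports of an agreement set $B$. We call $B$ \emph{dense} if
\[
w(B)\leq 2|B|+3
\]
and $B$ is not a switch with $w(B)=9$. A dense set is \emph{minimal} if none of its proper subsets is dense.

\section{Reducing a dense set}\label{sec:rule}

In this section we show that a pair of forests with a dense set can be replaced by a pair with fewer taxa. We begin by describing how an arbitrary agreement forest interacts with a given agreement set.

Let $B$ be an agreement set with $|B|\geq 2$, let $P$ be an agreement forest, and let $B_1,\ldots,B_t$ be the non-empty intersections of $B$ with the blocks of $P$. Suppose that $C\in P$ and $C\cap B=B_i$. Delete from $\tau_C$ the vertices of the minimal subtree that connects $B_i$. The label sets of the remaining components are the \emph{branches} of $C$. A branch is \emph{attached} to the taxon in $B_i$ if $|B_i|=1$, and to an edge of $\tau_{B_i}$ otherwise. Accordingly, it has an \emph{attachment vertex} in each forest, which is that taxon or an interior vertex of the path corresponding to that edge. The paths from the attachment vertex to the taxa of the branch meet the embeddings of $B_1,\ldots,B_t$ only in the attachment vertex.

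The branches, together with the blocks that are disjoint from $B$, are called \emph{fragments}. They partition $X\setminus B$ and have pairwise disjoint embeddings. We assign sets of ports of $B$, called \emph{groups}, to the fragments.
\begin{itemize}
\item A branch has one group. It consists of all ports behind which the branch has a taxon, and it contains ports of both colors.
\item A block that is disjoint from $B$ has one group for each color in which it uses ports of $B$. This group consists of all ports of that color that the block uses.
\end{itemize}
Every group contains at least two ports. A port that is used by a block belongs to exactly one group, and an unused port belongs to none. The property of attachment vertices noted above gives the following.

\begin{observation}\label{o:foot}
Let $\Gamma$ be the group of a branch of $C$. If the foot of a port in $\Gamma$ lies in an embedding of some $B_j$, then $B_j=C\cap B$, the foot is an attachment vertex of the branch, and $\Gamma$ contains no other port of the same color.
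\end{observation}

Let $K$ be a non-empty subset of a fragment. We partition $K$ into \emph{pieces} by putting two taxa in the same piece if they are connected in both $F-F[B]$ and $F'-F'[B]$.

\begin{lemma}\label{l:pieces}
If $K$ meets $r$ components of $F-F[B]$ and $r'$ components of $F'-F'[B]$, then $K$ has at most $r+r'-1$ pieces. The pieces and $B$ have pairwise disjoint embeddings.
\end{lemma}

\begin{proof}
If $r\geq 2$, then each of the $r$ parts of $K$ consists of its taxa behind one red port, and so is one side of an edge of $\tau_K$. Any $r-1$ of these edges separate the $r$ parts from each other. Choose $r'-1$ edges of $\tau_K$ for $F'$ in the same way. Deleting all chosen edges leaves at most $r+r'-1$ vertex-disjoint subtrees of $\tau_K$, whose non-empty label sets are the pieces. Hence the pieces have disjoint embeddings, and these avoid $F[B]$ and $F'[B]$ by definition.\qed
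\end{proof}

As a first application, we show that only two states of a switch need to be considered.

\begin{lemma}\label{l:switch}
Let $S$ be a switch that is not open in an agreement forest $P$. Then there is an agreement forest $P'$ with $|P'|\leq|P|$ in which $S$ is closed and every other block is a subset of a block of $P$. Each block of $P$ whose embeddings are disjoint from those of $S$ is a block of $P'$.
\end{lemma}

\begin{proof}
Take $B=S$, and let $P'$ consist of $S$ and the pieces of all fragments. By Lemma~\ref{l:pieces}, $P'$ is an agreement forest, and only the bound on its size needs proof. As $S$ has three ports, there is at most one group. If there is none, then $|P'|\leq |P|-t+1\leq|P|$. If there is a group $\Gamma$, then Lemma~\ref{l:pieces} gives $|P'|\leq|P|-t+|\Gamma|$, so it suffices to show that $|\Gamma|\leq t$.

Suppose that $t=1$. Then all feet lie in the embeddings of the block containing $S$, so $\Gamma$ is the group of a branch. By Observation~\ref{o:foot}, a red and a blue port lie on the edge of $\tau_S$ to which this branch is attached. A switch has no such edge, so $t\geq 2$.

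It remains to exclude $t=2$ and $|\Gamma|=3$. In this case $\Gamma$ is the group of a branch and contains both side ports. By Observation~\ref{o:foot}, their feet lie in no embedding of $B_1$ or $B_2$, so these two sets are $\{a,b\}$ and $\{x\}$. The foot of the handle lies in the embedding of $\{a,b\}$, so the branch belongs to the block containing $a$ and $b$. Since there is no other group, $\{x\}$ is a block. Thus $S$ is open, a contradiction.\qed
\end{proof}

For the remainder of this section, $B$ is a minimal dense set and $\tau=\tau_B$. A \emph{region} is a subtree $Q$ of $\tau$ in which every vertex has degree one or three. Its degree-1 vertices are its \emph{ends}, and $\ell(Q)\geq 2$ denotes their number. A port lies on $Q$ if it lies on an edge of $Q$. The next lemma says that the ports of $B$ are spread out.

\begin{lemma}\label{l:region}
Let $Q$ be a region with $\ell$ ends. Then at most $\ell$ full ports lie on $Q$. If exactly $\ell$ do, then $\ell\in\{2,3\}$ and no light port lies on $Q$.
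\end{lemma}

\begin{proof}
Deleting the edges and the degree-3 vertices of $Q$ from $\tau$ leaves $\ell$ subtrees, with label sets $A_1,\ldots,A_\ell$ say. The ports of $A_i$ are the ports of $B$ that lie on the $i$-th subtree, with unchanged weights, together with one new red port and one new blue port. If $|A_i|\geq 2$, then the two new ports lie on the same edge of $\tau_{A_i}$. Hence $A_i$ is not a switch, and the minimality of $B$ gives $w(A_i)\geq 2|A_i|+4$. So the ports of $B$ on the $i$-th subtree have total weight at least $2|A_i|-2$. It follows that the ports on $Q$ have total weight at most
\[
(2|B|+3)-\sum_{i=1}^{\ell}(2|A_i|-2)=2\ell+3 .
\]
If $f$ of them are full and $h$ are light, then $3f+2h\leq 2\ell+3$. Since $\ell\geq 2$, both claims follow.\qed
\end{proof}

Two kinds of regions that attain this bound are of particular importance.
\begin{itemize}
\item A \emph{link} is a single edge on which lie a full red port and a full blue port.
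\item A \emph{fork} is a region with three edges such that two full ports of one color lie on one edge, called the \emph{stem}, and a full port of the other color lies on another edge.
\end{itemize}
Links and forks are called \emph{spots}. By Lemma~\ref{l:region}, no further port lies on a spot. The \emph{body} of a link is its edge, and the body of a fork is the path formed by the two edges other than the stem.

\begin{lemma}\label{l:spots}
Distinct spots are vertex-disjoint.
\end{lemma}

\begin{proof}
Let $Q_1$ and $Q_2$ be distinct spots. Suppose that they share an edge. No edge of a fork carries ports of both colors, so both are forks. Their union is a region with four ends and at least $3+3-2=4$ full ports, contradicting Lemma~\ref{l:region}. Now suppose that they share a vertex but no edge. This vertex is an end of both. Adding its third edge to $Q_1\cup Q_2$ gives a region with $\ell(Q_1)+\ell(Q_2)-1$ ends and at least $\ell(Q_1)+\ell(Q_2)$ full ports, again a contradiction.\qed
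\end{proof}

We can now state the reduction. If $|B|=1$, then there are no spots and it simply deletes $B$.

\medskip
{\bf Dense-set reduction.} Let $B$ be a minimal dense set. Delete the vertices of $F[B]$ and $F'[B]$. For each link, add a new taxon to both forests, and join it in each forest to the remaining endpoint of the link's port in that forest. For each fork, put back the subtrees of $F[B]$ and $F'[B]$ that correspond to it, together with its three ports, and label its ends with three new taxa, in the same way in both forests. Clean the result.

\medskip
We denote the resulting pair by $\Phi^*=(F^*,F'^*)$, the number of spots by $s$, and the set of new taxa of a spot $Q$ by $Y_Q$. If $Q$ is a fork, then $Y_Q$ is a switch of $\Phi^*$. In each of $F^*$ and $F'^*$, the sets $Y_Q$ lie in $s$ distinct components. Our aim is to prove that $m(\Phi^*)=m(\Phi)+s-1$, and we start with the easier inequality.

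\begin{lemma}\label{l:lift}
If $|B|\geq 2$, then $m(\Phi)\leq m(\Phi^*)-s+1$.
\end{lemma}

\begin{proof}
Let $P^*$ be a maximum agreement forest for $\Phi^*$. The new switches lie in distinct components of both forests. Applying Lemma~\ref{l:switch} to them one at a time, we may therefore assume that each is open or closed. Let $q$ be the number of open ones. For a link $Q$, let $C_Q$ be the block containing its new taxon. For a fork $Q$, let $C_Q$ be the block containing the taxa $a$ and $b$ of $Y_Q$. These $s$ blocks are distinct. Put $K_Q=C_Q\setminus Y_Q$.

Delete from $\tau$ the stems of the $q$ forks whose switches are open. By Lemma~\ref{l:spots}, no vertex loses more than one edge. So we obtain $q+1$ subtrees, each of which is the minimal subtree connecting its label set. Call these sets $A_0,\ldots,A_q$. The body of each spot $Q$ lies in one of the subtrees, and we add $K_Q$ to the corresponding set $A_i$.

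Suppose that $K_Q\neq\emptyset$, so that $Q$ is a link or a fork with an open switch. In both $F$ and $F'$, the set $K_Q$ is joined to the embedding of $A_i$ at a single interior vertex of the path corresponding to the body of $Q$. The connection runs through the ports on $Q$ and, in the case of a fork, through part of the path corresponding to the deleted stem. Rooted at that vertex, $K_Q$ induces the same tree in both forests, because $C_Q$ is an agreement set. The bodies are vertex-disjoint, so the sets $K_Q$ are attached to the same edges of $\tau_{A_i}$, and in the same order, in both forests. Thus the $q+1$ enlarged sets are agreement sets.

Take these sets together with the blocks of $P^*$ that contain no new taxon. Their embeddings are disjoint inside $F[B]$ and $F'[B]$ by construction, and outside they are parts of embeddings of distinct blocks of $P^*$. So they form an agreement forest for $\Phi$, and its size is $|P^*|-s-q+(q+1)$.\qed
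\end{proof}

For the other inequality we need to know that the switches behind the light ports do not overlap.

\begin{lemma}\label{l:disjoint}
If $|B|\geq 2$, then the switches behind distinct light ports of $B$ have no taxon in common.
\end{lemma}

\begin{proof}
This is clear for ports of the same color. Let $S=\{a,b,x\}$ be behind a red port and $S'=\{a',b',x'\}$ behind a blue port. The only cherry of $F$ that meets $S$ is $\{b,x\}$, and the only cherry of $F'$ that meets $S'$ is $\{b',x'\}$. Recall that $\{a,b\}$ is a cherry of $F'$ and $\{a',b'\}$ is a cherry of $F$.

If $\{a,b\}$ meets $S'$, then $\{a,b\}=\{b',x'\}$. So $\{a',b'\}$ meets $S$ and equals $\{b,x\}$. This gives $S=S'$, which is impossible since $S$ has one red port and $S'$ has two. By symmetry, $\{a',b'\}$ does not meet $S$.

Finally, suppose that $x=x'$, and use the notation of Figure~\ref{fig:switch} for $S$. In $F'$, the vertex $v_2$ is the parent of $b'$ and $x'$, so $v_1$ is the parent of $a'$. The third neighbor of $v_1$ is then the foot of the blue port in front of $S'$, and so lies in $F'[B]$. But this neighbor is the parent of $a$ and $b$, and $a,b\notin B$, a contradiction.\qed
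\end{proof}

The next lemma is the core of the argument. Given an agreement forest, we cut all ports of $B$ and charge each additional set that this creates to a full port. We then compare the charges with the $t-1$ blocks that are saved by reuniting $B_1,\ldots,B_t$.

\begin{lemma}\label{l:exchange}
If $|B|\geq 2$, then $m(\Phi^*)\leq m(\Phi)+s-1$.
\end{lemma}

\begin{proof}
Among the maximum agreement forests for $\Phi$, choose $P$ so that it uses as few light ports of $B$ as possible. Define $B_1,\ldots,B_t$, fragments, and groups with respect to $B$ and $P$. Let $\mathcal O$ be the set of switches behind the light ports that $P$ uses.

\smallskip
\noindent\emph{Step 1: the switches in $\mathcal O$.}
Every $S\in\mathcal O$ is open. Otherwise, Lemma~\ref{l:switch} gives a maximum agreement forest in which the handle of $S$ is unused. Its blocks other than $S$ are subsets of blocks of $P$, and $S$ uses no light port of $B$ by Lemma~\ref{l:disjoint}. This contradicts the choice of $P$. Let $C_S$ be the block containing $a_S$ and $b_S$.

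Distinct $S,S'\in\mathcal O$ have disjoint embeddings. If not, then by Lemma~\ref{l:disjoint} and Observation~\ref{o:switch} the edge incident with $x_S$ in one of the forests is a port of $S'$. This edge is used because $S'$ is open, whereas $\{x_S\}$ is a block.

For a fragment $K$, let $K^\circ$ be obtained from $K$ by removing all taxa of switches in $\mathcal O$. From now on, a \emph{piece} means a piece of a non-empty set $K^\circ$. Note that a used port with a taxon of a piece behind it is full. We divide the switches $S\in\mathcal O$ into three types.
\begin{enumerate}
\item[(A)] The embeddings of $S$ and $B$ are not disjoint. By Observation~\ref{o:switch}, $B$ has two ports $\alpha_S$ and $\beta_S$ on the same edge of $\tau$, behind which lie exactly $\{a_S,b_S\}$ and $\{x_S\}$, respectively. Both are full, $\alpha_S$ is used, and $\beta_S$ is unused.
\item[(B)] $S$ is not of type (A), and the embeddings of $S$ and some piece $D$ are not disjoint.
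\item[(C)] $S$ is of neither of these types.
\end{enumerate}
Consider a switch $S$ of type (B), say with a red handle. The tree $\tau_{C_S}$ has a vertex $u$ that separates $C_S$ into $\{a_S,b_S\}$ and the two sets $C_1,C_2$ of its taxa behind the side ports of $S$. By Observation~\ref{o:switch}, $D$ uses both side ports, so $D\subseteq C_S$ and $D$ meets both $C_1$ and $C_2$. Hence the vertex of $F$ corresponding to $u$ lies in $F[D]$. It is therefore neither in $F[B]$ nor on the same side of the handle as $S$. So the path in $F$ from $a_S$ to this vertex enters $F[B]$ through the handle and leaves it through another red port $\rho_S$, and all of $C_1\cup C_2$ is behind $\rho_S$. Thus $C_S$ is disjoint from $B$, and one of its groups consists of exactly the handle of $S$ and $\rho_S$. The port $\rho_S$ is full, as $D$ is behind it.

Let $P_0$ be the partition of $X\setminus B$ that consists of all pieces, the switches of type (C), and the two sets $\{a_S,b_S\}$ and $\{x_S\}$ for each switch $S$ of type (A) or (B). By Lemma~\ref{l:pieces} and the above, the members of $P_0$ and the set $B$ are agreement sets with pairwise disjoint embeddings.

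\smallskip
\noindent\emph{Step 2: marking ports.}
We mark ports of $B$ in two rounds. In the first round, for each group of a fragment $K$ with $K^\circ\neq\emptyset$, consider the ports in the group that have a taxon of $K^\circ$ behind them. There is at least one, and we mark all but one. In the second round, we mark $\alpha_S$ for each $S$ of type (A), and $\rho_S$ for each $S$ of type (B).

Every marked port is full and belongs to a group. Moreover, no port is marked twice. Indeed, only taxa of $S$ are behind $\alpha_S$, whereas every port marked in the first round and every $\rho_S$ has a taxon of a piece behind it. Furthermore, $\rho_S$ is the only full port in its group, so it is not marked in the first round, and the other port in its group determines $S$.

Let $\mu_1$ and $\mu_2$ be the numbers of ports marked in the two rounds, and let $\mu=\mu_1+\mu_2$. By Lemma~\ref{l:pieces}, a branch contributes at most as many pieces as there are first-round marks in its group. A block disjoint from $B$ contributes at most one more piece than there are first-round marks in its groups. The $|\mathcal O|$ blocks $\{x_S\}$ contribute no piece. Hence there are at most $|P|-t-|\mathcal O|+\mu_1$ pieces. The switches in $\mathcal O$ give $|\mathcal O|+\mu_2$ members of $P_0$, and so
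\begin{equation}\label{eq:P0}
|P_0|\leq |P|-t+\mu .
\end{equation}

Next, let $\Gamma$ be a group that belongs to a branch or contains no light port, and let $K$ be its fragment. We assign to $\Gamma$ a \emph{spare}, which is an unmarked full port lying on the same edge of $\tau$ as some port in $\Gamma$. Note that $\Gamma$ contains no port $\rho_S$. If $K^\circ\neq\emptyset$, the spare is the port of $\Gamma$ that was considered but left unmarked in the first round. Suppose that $K^\circ=\emptyset$. Then $\Gamma$ still contains a full port, because by Lemma~\ref{l:disjoint} no taxon of a branch is behind both a light red port and a light blue port. If this full port is unmarked, it is the spare. Otherwise it is some $\alpha_S$, and we take $\beta_S$, which belongs to no group. Distinct groups receive distinct spares.

\smallskip
\noindent\emph{Step 3: dividing $\tau$ into cells.}
The subtrees $\tau[B_1],\ldots,\tau[B_t]$ are pairwise vertex-disjoint. Each edge of each $\tau_{B_i}$ corresponds to a path in $\tau$, which we call a \emph{strand}. A strand is \emph{active} if a branch is attached to the corresponding edge. A degree-3 vertex of $\tau$ is a \emph{border vertex} if it lies in some $\tau[B_i]$ and is not an interior vertex of an active strand. Cutting $\tau$ at all border vertices partitions its edges into regions, which we call \emph{cells}. Every end of a cell is a leaf of $\tau$ or a border vertex, and so lies in some $\tau[B_i]$.

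Each edge of an inactive strand is a cell by itself. We call such a cell $Q$ \emph{idle} and set $p(Q)=1$. Every other cell $Q$ meets the subtrees $\tau[B_i]$ precisely in its ends and in some number $p(Q)\geq 0$ of active strands. These strands are vertex-disjoint and each joins two ends of $Q$, so $p(Q)\leq\ell(Q)/2$. We claim that
\begin{equation}\label{eq:cells}
\sum_Q\bigl(\ell(Q)-p(Q)-1\bigr)=t-1,
\end{equation}
where the sum is over all cells. Let $n_0$ be the number of vertices of $\tau$ outside the subtrees $\tau[B_i]$. Each of them lies in exactly one cell; say that $n_Q$ lie in $Q$. Contract all edges of the subtrees $\tau[B_i]$. This turns $\tau$ into a tree with $t+n_0-1$ edges, and each cell $Q$ into a tree with $\ell(Q)-p(Q)+n_Q-1$ edges. Summing over the cells gives (\ref{eq:cells}).

All ports in a group lie on the same cell, and this cell is not idle. To see this, first consider the red group of a block $C$ that is disjoint from $B$; the blue case is symmetric. The intersection of $F[C]$ and $F[B]$ is connected, contains the feet of the ports in the group, and avoids every $F[B_i]$. So it contains no vertex corresponding to a border vertex, and the ports lie on edges of a single cell that belong to no strand. Now consider a branch. The paths from its attachment vertices to its taxa contain no vertex corresponding to a border vertex. Hence the ports in its group lie on the cell that contains the active strand, or the taxon, to which the branch is attached. In the latter case the taxon lies on no strand, so the cell is not idle in either case.

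\smallskip
\noindent\emph{Step 4: counting the marks on a cell.}
Let $Q$ be a cell, let $\mu(Q)$ be the number of marked ports on $Q$, and write $\ell=\ell(Q)$ and $p=p(Q)$. If $Q$ is idle, then $\mu(Q)=0=\ell-p-1$. Otherwise, each of the $p$ active strands in $Q$ has a branch attached to it, and the groups of these branches have $p$ distinct spares on $Q$. So $\mu(Q)\leq\ell-p$ by Lemma~\ref{l:region}. Call $Q$ \emph{exceptional} if $\mu(Q)=\ell-p$. If $e$ is the number of exceptional cells, then (\ref{eq:cells}) gives
\begin{equation}\label{eq:mu}
\mu\leq t-1+e .
\end{equation}

Let $Q$ be exceptional. Then exactly $\ell$ full ports lie on $Q$, and exactly $p$ of them are unmarked. By Lemma~\ref{l:region}, $\ell\in\{2,3\}$ and no light port lies on $Q$. Thus every group on $Q$ has a spare, and so there are exactly $p$ groups on $Q$. As $\mu(Q)=\ell-p>0$, there is at least one. Together with $p\leq\ell/2$, this gives $p=1$. The unique group $\Gamma$ on $Q$ therefore belongs to a branch $K$ that is attached to the strand in $Q$. We have $K=K^\circ$, since a taxon of $K$ in a switch of $\mathcal O$ would put a light port in $\Gamma$. So the spare of $\Gamma$ belongs to $\Gamma$, and $\Gamma$ consists of all $\ell$ ports on $Q$.

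Recall that $\Gamma$ contains both colors. If $\ell=2$, then $Q$ is a link and $K$ is a single piece. If $\ell=3$, then two ports in $\Gamma$ have the same color. By Observation~\ref{o:foot}, neither lies on the strand, so both lie on the third edge of $Q$. By Lemma~\ref{l:region}, the remaining port does not lie on that edge. Hence $Q$ is a fork whose body is the strand, and $K$ has exactly two pieces.

\smallskip
\noindent\emph{Step 5: an agreement forest for $\Phi^*$.}
The members of $P_0$ and the $s$ sets $Y_Q$ form an agreement forest for $\Phi^*$. We save one block for each exceptional cell $Q$. Let $K$ and $\Gamma$ be as in Step~4, and let $C$ be the block of $P$ containing $K$. If $Q$ is a link, replace $K$ and $Y_Q$ with $K\cup Y_Q$. If $Q$ is a fork with $Y_Q=\{a,b,x\}$, replace $Y_Q$ and the two pieces of $K$ with $K\cup\{a,b\}$ and $\{x\}$.

Since $K$ is a branch of $C$, it induces the same rooted tree in $F$ and $F'$. The new block attaches this rooted tree to the new taxon of the link, or to the path between $a$ and $b$, and so is an agreement set. Apart from vertices of the embeddings of $Y_Q$, it occupies exactly the parts of $F[C]$ and $F'[C]$ behind the ports in $\Gamma$. For different exceptional cells these parts are disjoint. Suppose that an embedding of some $D\in P_0$ meets the part behind a port in $\Gamma$. As the embeddings of $D$ avoid those of $B$, all of $D$ is behind this port. Moreover, every vertex in an embedding of $D$ belongs to the embedding of a block of $P$ that meets $D$. Hence $D$ contains a taxon of $C$ behind the port, that is, a taxon of $K=K^\circ$. So $D$ is one of the pieces that were replaced.

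We have thus obtained an agreement forest for $\Phi^*$. By (\ref{eq:P0}) and (\ref{eq:mu}), its size is $|P_0|+s-e\leq|P|+s-1$.\qed
\end{proof}

The following theorem summarizes the effect of the reduction.

\begin{theorem}\label{t:safe}
Let $\Phi^*=(F^*,F'^*)$ be obtained from $\Phi=(F,F')$ by applying the dense-set reduction to a minimal dense set $B$ with $s$ spots. Then $\Phi^*$ has fewer taxa than $\Phi$, and
\[
m(\Phi^*)=m(\Phi)+s-1,\qquad c(F^*)\geq c(F)+s-1,\qquad c(F'^*)\geq c(F')+s-1 .
\]
\end{theorem}

\begin{proof}
In each forest, the component containing $B$ is replaced with at least $s$ components, which proves the two inequalities. For $|B|\geq 2$, the equality follows from Lemmas~\ref{l:lift} and~\ref{l:exchange}. Let $B=\{y\}$, so that $s=0$ and $w(B)\leq 5$. It suffices to show that $\{y\}$ is a block of some maximum agreement forest. This is clear if $y$ is isolated in one of the forests. Otherwise $y$ has a light port, so a component of one forest has label set $S\cup\{y\}$ for a switch $S$. This switch is never open, because the block containing $a_S$ would need two taxa outside $S$. By Lemma~\ref{l:switch}, $S$ is a block of some maximum agreement forest, and then so is $\{y\}$.

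Finally, suppose that there are $s_1$ links and $s_2$ forks, so that $s_1+3s_2$ taxa are added. We have $6s_1+9s_2\leq w(B)\leq 2|B|+3$. If $|B|\leq s_1+3s_2$, this gives $4s_1+3s_2\leq 3$, and so $s_1=0$, $s_2=1$, $|B|=3$, and $w(B)=9$. But then $B$ is a switch with $w(B)=9$, which is not dense.\qed
\end{proof}

\section{A kernel with $4k-2$ taxa}\label{sec:kernel}

In this section we show that the reduction can be applied efficiently, bound the size of an irreducible pair of forests, and turn such a pair back into a pair of trees.

\begin{lemma}\label{l:find}
In polynomial time, one can find a minimal dense set of a pair of forests or determine that there is no dense set.
\end{lemma}

\begin{proof}
We find a dense set of minimum size. Sets with at most three taxa are checked directly, so we may assume that no taxon is isolated. For larger sizes it suffices to compute an agreement set of minimum weight for each size.

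The weight of a port depends only on the edge and its direction away from the foot. Denote the weight of a directed edge $f$ by $\omega(f)$. Let $f$ and $f'$ be directed edges of $F$ and $F'$, and let $j\geq 1$. Keep only these two edges and the subtrees that they point to, and label both tails with the same auxiliary taxon. Let $L(f,f',j)$ be the minimum weight of an agreement set of these two trees that consists of the auxiliary taxon and $j$ taxa of $X$, where ports are weighted by $\omega$. Set $L(f,f',j)=\infty$ if there is no such set.

If both heads are taxa, then $L(f,f',j)=0$ when they are equal and $j=1$, and $L(f,f',j)=\infty$ otherwise. In the remaining cases, let $f_1,f_2$ and $f'_1,f'_2$ be the edges that continue from the heads of $f$ and $f'$, where these exist. Either the $j$ taxa all lie beyond one continuing edge in some forest, or they are divided in the same way at both heads. Hence $L(f,f',j)$ is the minimum of the terms
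\[
L(f_1,f',j)+\omega(f_2),\qquad L(f,f'_1,j)+\omega(f'_2),\qquad L(f_1,f'_1,i)+L(f_2,f'_2,j-i)
\]
that are defined, taken over both orderings of each pair of continuing edges and all $1\leq i<j$. The table has polynomial size. If $f$ and $f'$ are the edges directed away from a taxon $y$, then $L(f,f',j)$ is the minimum weight of an agreement set of $\Phi$ of size $j+1$ that contains $y$. Such a set is recovered by backtracking.\qed
\end{proof}

\begin{lemma}\label{l:count}
Let $\Phi=(F,F')$ be a pair of forests on $X$ with no dense set. Then
\begin{equation}\label{eq:size}
|X|\leq 4m(\Phi)-3c(F)-3c(F').
\end{equation}
\end{lemma}

\begin{proof}
Let $P$ be a maximum agreement forest and let $m=|P|$. Contract the embedding of each block in $F$ to a single vertex. The result is an acyclic graph with $c(F)$ components. It has $m$ block vertices and some number $u$ of other vertices, each of degree three, and so it has $m+u-c(F)$ edges. The degree of a block vertex is the number of red ports of the block. Therefore the blocks have a total of $2(m-c(F))-u$ red ports, where an edge between two blocks counts for both. Suppose that $h$ of these ports are light.

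Let $g$ be the number of blocks that are switches with a red handle. The handle of such a block either ends in another block, of which it is a light port, or ends in one of the $u$ other vertices. Hence $g\leq h+3u$, and the red ports of the blocks have total weight
\[
6(m-c(F))-3u-h\leq 6(m-c(F))-g .
\]
In the same way, the blue ports have total weight at most $6(m-c(F'))-g'$, where $g'$ is the number of blocks that are switches with a blue handle.

No block $C$ is dense. So $2|C|+4\leq w(C)$ if $C$ is not a switch, and $2|C|+4\leq w(C)+1$ if it is. Summing over all blocks gives
\[
2|X|+4m\leq g+g'+\sum_{C\in P}w(C)\leq 12m-6c(F)-6c(F'),
\]
which is (\ref{eq:size}).\qed
\end{proof}

Each additional component lowers the right-hand side of (\ref{eq:size}) by three. The next lemma shows that reconnecting the forests costs less than this. To \emph{make room at} a taxon $y$ is to remove the label from its vertex and attach a new leaf labeled $y$ to that vertex. We denote the now unlabeled vertex by $\hat y$.

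\begin{lemma}\label{l:join}
Let $\Phi=(F,F')$ be a pair of forests on $X$. In each of the following cases, a pair $\Phi^+$ with the stated properties can be constructed in polynomial time.
\begin{enumerate}
\item If $c(F)\geq 2$ and $c(F')\geq 2$, then $\Phi^+$ has $|X|+1$ taxa, each forest has one component fewer, and $m(\Phi^+)=m(\Phi)-1$.
\item If $c(F)=1$ and $c(F')\geq 2$, then $\Phi^+$ has $|X|+2$ taxa, its forests have $1$ and $c(F')-1$ components, and $m(\Phi^+)=m(\Phi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first case, we need taxa $x$ and $y$ that lie in different components of both forests. Take two taxa in different components of $F$. If they lie in the same component of $F'$, take a third taxon outside that component; it is separated in $F$ from at least one of the first two. In both forests, make room at $x$ and $y$, and add a vertex adjacent to $\hat x$, $\hat y$, and a new taxon $z$. Clean the result to obtain $\Phi^+$.

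In an agreement forest for $\Phi$, the blocks containing $x$ and $y$ can be merged with each other and with $z$. So $m(\Phi^+)\leq m(\Phi)-1$. Conversely, take an agreement forest for $\Phi^+$, and delete $z$ and the two added vertices. If $\{z\}$ is a block, then this block disappears and each of the two deleted vertices causes at most one split. If $z$ lies in a larger block $C$, then only $C$ is affected. In each forest, $C\setminus\{z\}$ either stays connected or is split along the edge of $\tau_{C\setminus\{z\}}$ to which $z$ was attached. So $C$ is replaced with at most two blocks. In both situations the size grows by at most one, and so $m(\Phi)\leq m(\Phi^+)+1$.

For the second case, let $x$ and $y$ lie in different components of $F'$. In both forests, make room at $x$ and join $\hat x$ to the parent of a new cherry $\{x_1,x_2\}$. Then, in $F'$ only, make room at $x_2$ and $y$ and add the edge $f=\{\hat x_2,\hat y\}$. Clean the result to obtain $\Phi^+$. Adding $x_1$ and $x_2$ to the block containing $x$ shows that $m(\Phi^+)\leq m(\Phi)$.

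Conversely, let $P$ be an agreement forest for $\Phi^+$ and let $A=\{x,x_1,x_2\}$. Deleting $f$ and any two taxa of $A$ gives back $\Phi$, up to renaming the third. If $f$ is unused, we are done. So suppose that a block $C$ uses $f$, and let $y'$ be a taxon of $C$ on the same side of $f$ as $y$. A block containing all of $A$ would contain $\hat x_2$ in its embedding, and so would equal $C$. This is impossible, since $A\cup\{y'\}$ induces the quartet $x_1x_2|xy'$ in the first forest and $xx_1|x_2y'$ in the second. Hence at least two blocks meet $A$. At most one of them has a taxon outside $A$, because a single edge separates $A$ from the other taxa in the first forest. We can therefore delete two taxa of $A$ so that a block disappears. Deleting $f$ then adds at most one block, and so $m(\Phi)\leq|P|$.\qed
\end{proof}

Combining these lemmas gives the main result.

\begin{theorem}\label{t:kernel}
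There is a polynomial-time algorithm that, given two unrooted binary phylogenetic trees $T$ and $T'$ on $X$, either computes $d_\TBR(T,T')$, or returns two unrooted binary phylogenetic trees $U$ and $U'$ on a set $X'$ and an integer $\delta\geq 0$ such that
\[
d_\TBR(T,T')=d_\TBR(U,U')+\delta\qquad\text{and}\qquad |X'|\leq 4d_\TBR(U,U')-2 .
\]
In particular, $|X'|\leq 4d_\TBR(T,T')-2$.
\end{theorem}

\begin{proof}
Let $k=d_\TBR(T,T')$. Start with $\Phi=(T,T')$ and apply the dense-set reduction until no dense set remains. By Theorem~\ref{t:safe} and Lemma~\ref{l:find}, this takes at most $|X|$ rounds and polynomial time, and the change in $m(\Phi)$ is known in each round. If no taxon remains, then $m(\Phi)=0$ and Theorem~\ref{t:AS} gives us $k$.

Otherwise, the current pair satisfies (\ref{eq:size}) by Lemma~\ref{l:count}. Apply the first case of Lemma~\ref{l:join} until one forest is a tree. Then apply the second case, exchanging the roles of the forests if necessary, until both are trees. Call these trees $U$ and $U'$. The first case adds 1 to the left-hand side of (\ref{eq:size}) and 2 to the right-hand side, and the second case adds 2 and 3, respectively. So (\ref{eq:size}) is maintained, and Theorem~\ref{t:AS} gives
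\[
|X'|\leq 4m(U,U')-6=4d_\TBR(U,U')-2 .
\]

All changes in $m(\Phi)$ are known, and hence so is $\delta=m(T,T')-m(U,U')$. It remains to show that $\delta\geq 0$. Initially $m(\Phi)-c(F)=m(\Phi)-c(F')=k$. Neither quantity increases under the dense-set reduction or under the first case of Lemma~\ref{l:join}. So $m(\Phi)-1\leq k$ once one of the forests is a tree, and the second case leaves $m(\Phi)$ unchanged.\qed
\end{proof}

To decide whether $d_\TBR(T,T')\leq k$ for a given integer $k$, we run this algorithm. If it returns trees with $|X'|>4(k-\delta)-2$, the answer is no. If it returns smaller trees, then $(U,U',k-\delta)$ is an equivalent instance with at most $4k-2$ taxa.

\section{Tight examples}\label{sec:tight}

In this section we show that the bound in Theorem~\ref{t:kernel} is attained by trees that the algorithm leaves unchanged. The \emph{caterpillar} $(y_1,\ldots,y_n)$ consists of a path $u_2,\ldots,u_{n-1}$, a leaf $y_i$ attached to each $u_i$, and further leaves $y_1$ and $y_n$ attached to $u_2$ and $u_{n-1}$, respectively. For $k\geq 2$, let $N=4(k-1)$ and define the caterpillars
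\[
T_k=(y,1,2,3,4,\ldots,N-1,N,z)\qquad\text{and}\qquad T_k'=(z,2,1,4,3,\ldots,N,N-1,y).
\]
They have $4k-2$ taxa. We refer to the taxa other than $y$ and $z$ as \emph{numbers}, and to the sets $\{2i-1,2i\}$ as \emph{twin pairs}. The twin pairs occur in the same order in both sequences.

\begin{lemma}\label{l:tight}
For $k\geq 2$, the pair $(T_k,T_k')$ has no dense set.
\end{lemma}

\begin{proof}
We show that every agreement set $B$ with $|B|\geq 2$ has at least $\max\{4,|B|\}$ ports. A \emph{gap} of $B$ in a caterpillar is a taxon outside $B$ that lies between the first and the last element of $B$ in the sequence. In each of the two trees, the number of ports of $B$ is the number of gaps plus $2-|B\cap\{y,z\}|$.

First suppose that $y,z\notin B$. If $B$ contained a twin pair together with a smaller and a larger number, then these four taxa would induce different quartets in the two trees. So each twin pair that meets $B$, other than the first and the last such pair, contains exactly one element of $B$ and gives a gap in both trees. There are at least $|B|-4$ of these pairs. Hence $B$ has at least $4+2\max\{0,|B|-4\}\geq\max\{4,|B|\}$ ports.

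Now suppose that $B$ contains $y$ or $z$. The map that exchanges $y$ with $z$ and each $i$ with $N+1-i$ preserves both trees, so we may assume that $y\in B$. For any numbers $i_1<i_2<i_3$, the tree $T_k$ induces the quartet $yi_1|i_2i_3$. The tree $T_k'$ does not, since $i_3$ lies in a later twin pair than $i_1$. So $B$ contains at most two numbers, and it suffices to find four ports. If $z\in B$, then each tree has at least $N-2\geq 2$ gaps. Let $z\notin B$. If $B=\{y,i\}$, then each number in a twin pair earlier than that of $i$ is a gap in $T_k$, and each number in a later pair is a gap in $T_k'$. If $B=\{y,i_1,i_2\}$ with $i_1<i_2$, then each other number below $i_2$ is a gap in $T_k$, and each number above $i_2$ is a gap in $T_k'$. In both cases $B$ has at least $2+(N-2)\geq 4$ ports.

It follows that there is no switch, so all ports are full. Thus $w(B)=6$ if $|B|=1$, and $w(B)\geq 3\max\{4,|B|\}\geq 2|B|+4$ otherwise.\qed
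\end{proof}

\begin{theorem}\label{t:tight}
For every $k\geq 2$, the trees $T_k$ and $T_k'$ have $4k-2$ taxa, satisfy $d_\TBR(T_k,T_k')=k$, and admit no dense-set reduction. Hence the bound in Theorem~\ref{t:kernel} is tight for this algorithm.
\end{theorem}

\begin{proof}
The sets $\{y\}$, $\{z\}$, and $\{4i-3,4i-2,4i-1,4i\}$ for $1\leq i\leq k-1$ form an agreement forest, so $m(T_k,T_k')\leq k+1$. By Lemmas~\ref{l:count} and~\ref{l:tight}, we have $4k-2\leq 4m(T_k,T_k')-6$, so equality holds. The result now follows from Theorem~\ref{t:AS} and Lemma~\ref{l:tight}.\qed
\end{proof}

\section{Discussion}

Computing the TBR distance now admits a kernel with $4k-2$ taxa. Theorem~\ref{t:tight} shows that this is the exact guarantee of our algorithm, but it does not show that the constant 4 is optimal among all kernels. As observed in \cite{KL19}, small kernels give approximation algorithms. If Theorem~\ref{t:kernel} held with a constant $\gamma$ in place of 4, then $\delta+|X'|$ would approximate the distance within a factor $\gamma$. A constant below 3 would therefore improve on the polynomial-time 3-approximations of \cite{CFS,WZ}, which are the best that we know of.

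This makes $3k$ the natural target, and we have neither proved nor refuted it. If one could ensure that every agreement set has more ports than taxa, then the count in Lemma~\ref{l:count} would give $3k-1$. The smallest obstacle is the switch, which we dealt with by discounting its handle. The next is a set with four taxa and four ports, such as the blocks in Theorem~\ref{t:tight}. The dense-set reduction is not safe for such sets. For example, in the caterpillars $(y,1,2,3,4,z)$ and $(y,2,1,4,3,z)$, the set $\{1,2,3,4\}$ has four ports and no spot. Yet an agreement forest with this set as a block has three blocks, whereas $\{\{y,1,2\},\{3,4,z\}\}$ has two. Going below $4k$ may thus require rules that treat several agreement sets at once.

Finally, the kernel for the rooted subtree prune and regraft distance, which is also characterized by agreement forests, currently has about $9k$ taxa \cite{KLM23}. It would be interesting to know whether a rooted version of the dense-set reduction leads to a similar improvement there.

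\end{document}
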